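\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Index and free boundary components]{The Morse index bounds the number of one-phase free boundary components in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

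\begin{document}

\begin{abstract}
We prove that, in every dimension $n\geq 3$, the free boundary of a global classical solution of the one-phase problem with Morse index $I<\infty$ has at most $C(n)(1+I)$ connected components and at most $C(n)$ ends. The bound on the components follows from a local estimate whose linear dependence on the index is optimal. No classification of stable solutions is used, so the results hold in the dimensions $n\geq 7$, where stable solutions need not be flat. They give a quantitative free boundary version of the theorem of Li and Wang on minimal hypersurfaces of finite index.
\end{abstract}

\maketitle

\section{Introduction}

The one-phase, or Bernoulli, free boundary problem in an open set $D\subseteq\R^n$ asks for a function $u\geq 0$ with
\begin{equation}\label{FBP}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in } \Om:=\{x\in D: u(x)>0\},\\
|\n u|&=1 &&\text{on } F(u):=D\cap\de\Om .
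\end{aligned}\right.
\end{equation}
Its solutions are the critical points of the functional $\int_D(|\n u|^2+\one_{\{u>0\}})\,dx$ of Alt and Caffarelli \cite{AC}; see \cite{FR} for a recent survey. Minimizers have smooth free boundaries when $n\leq 4$ \cite{CJK,JS}, and up to $n=6$ according to the recent preprint \cite{OAI}. In $\R^7$, De Silva and Jerison \cite{DJ} found a singular minimizing cone.

The natural measure of complexity for a general critical point is its \emph{Morse index}. This is the index of the second variation form \cite{CJK}
\begin{equation}\label{eq:Q}
Q(\phi):=\int_\Om|\n\phi|^2\,dx-\int_{F(u)}H\phi^2\,d\Hm,
\end{equation}
where $H=\dv(\n u/|\n u|)$ is the mean curvature of the free boundary. Solutions of index zero are called \emph{stable}. The free boundary of a global solution can have infinitely many components, as in the periodic examples of \cite{BSS} and their cylindrical extensions. The question we study is whether this can happen when the index is finite.

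In low dimensions the answer comes with a classification. Basulto and Kamburov \cite{BK} proved that a solution of finite index in $\R^2$ has finitely many free boundary components, and is therefore on Traizet's list \cite{Tr}. In $\R^3$, Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS} showed that stable solutions are one-dimensional. Fern\'andez-Real, Florit-Simon and Serra \cite{FFS} then showed that solutions of finite index in $\R^3$ are axially symmetric. For the axially symmetric two-ended solution, see \cite{LWW,LWWY}.

The planar proof depends on the turning angle of a curve, and the three-dimensional one on the flatness of stable solutions. Neither is available when $n\geq 7$. There are then smooth non-flat global minimizers asymptotic to the cone of \cite{DJ}, some of which have disconnected free boundary \cite{DJS}. In particular, stable solutions satisfy no curvature estimate. To our knowledge, the question was open in these dimensions even for stable solutions. Our main result answers it for all $n\geq 3$.

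\begin{theorem}\label{thm:global}
Let $n\geq3$, and let $u$ be a classical solution of \eqref{FBP} in $\R^n$ with finite Morse index $\ind(u)$. Then $F(u)$ has at most $C(1+\ind(u))$ connected components and at most $C$ ends, where $C$ depends only on $n$. If $u$ is stable, no component of $F(u)$ is compact.
\end{theorem}

The statement about ends means that $F(u)\setminus E$ has at most $C$ unbounded components for every compact set $E$. The bound on the number of components follows by scaling from a local estimate, in which nothing is assumed about the boundary values or the curvature.

\begin{theorem}\label{thm:local}
Let $n\geq3$, and let $u$ be a classical solution of \eqref{FBP} in $B_2\subset\R^n$. Then the number of connected components of $F(u)$ that meet $B_1$ is at most
\[
C(n)\big(1+\ind(u,B_2)\big).
\]
\end{theorem}

Linear growth in the index is optimal here (Proposition \ref{prop:sharp}). The estimate also holds in the presence of a singular set of Minkowski codimension greater than four (Theorem \ref{thm:sing}).

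Theorem \ref{thm:global} corresponds to two results on complete two-sided minimal hypersurfaces in $\R^{n+1}$, $n\geq 3$. Cao, Shen and Zhu \cite{CSZ} proved that the stable ones have one end, and Li and Wang \cite{LW} proved that those of finite index have finitely many ends. Linear bounds in that setting were obtained by C.~Li \cite{Li} under finite total curvature, in general in terms of index plus nullity. As in these papers, we follow the idea of Schoen and Yau \cite{SY} of testing stability with the gradient of a harmonic function. There the harmonic functions have finite energy. Ours are the harmonic measures of the free boundary components, whose energy can grow like $R^{n-2}$ in $B_R$, so we need a different argument.

The proof has three steps. First, in a ball where $u$ is stable, each component that comes near the center carries a definite amount of harmonic measure. We prove this by a De Giorgi iteration in which the harmonic function is replaced at every stage, and it bounds the number of such components. Second, no component is confined to the middle of a stable annulus, however many scales the annulus spans. This uses the power $(n-2)/n$ of the gradient as a test function. Third, a decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY} turns many components into many disjoint unstable annuli. Counting disjoint unstable regions to bound topology linearly by the index also appears in Song's work on minimal hypersurfaces \cite{So}. All our constants are uniform because of the trace inequality of \cite{BK}, which does not see the curvature of the free boundary.

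Section \ref{sec:prelim} contains definitions and basic tools. In Section \ref{sec:harm} we estimate harmonic functions on the positive phase of a stable solution, and in Section \ref{sec:stable} we apply the estimates to its free boundary. Theorems \ref{thm:global} and \ref{thm:local} are proved in Section \ref{sec:main}, and the examples are constructed in Section \ref{sec:sharp}. The Appendix contains the trace and Sobolev inequalities.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq3$ and $2^*:=2n/(n-2)$.

\begin{defn}
A continuous function $u\geq0$ on $D$ is a \emph{classical solution} if the following hold:
\begin{itemize}
\item $F=F(u)$ is a smooth embedded hypersurface;
\item near each point of $F$, $u$ is positive on one side of $F$ and zero on the other;
\item $u$ is smooth on the manifold with boundary $M:=\Om\cup F$ and satisfies \eqref{FBP} pointwise.
\end{itemize}
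\end{defn}

The outer unit normal of $\Om$ along $F$ is $\nu=-\n u$, and $H=-\dv_F\nu$. Volume integrals and the norms $\|\cdot\|_p$ are taken over $\Om$. Thus $\int_B$ means $\int_{B\cap\Om}$.

\begin{defn}
For an open set $U\subseteq D$, the \emph{index} $\ind(u,U)$ is the supremum of the dimensions of the subspaces of $C_c^\infty(M\cap U)$ on which $Q$ is negative definite. These test functions need not vanish on $F$. We say that $u$ is \emph{stable in $U$} if $\ind(u,U)=0$. For a global solution we write $\ind(u):=\ind(u,\R^n)$.
\end{defn}

If $u$ is stable in $U$, then by approximation $Q(\phi)\geq 0$ for all Lipschitz $\phi$ with compact support in $M\cap U$. The rescaling $u(x_0+r\,\cdot)/r$ preserves the equation, the index and gradient bounds, and we will use our statements in rescaled form.

\begin{rem}\label{rem:add}
Functions with disjoint supports are $Q$-orthogonal. Hence, for pairwise disjoint open sets $U_j\subseteq U$,
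\begin{equation}\label{eq:add}
\sum_j\ind(u,U_j)\leq\ind(u,U).
\end{equation}
If a global solution has finite index, then $\ind(u,B_\rho)=\ind(u)$ for large $\rho$, so $u$ is stable in $\R^n\setminus\overline{B_\rho}$. This is Fischer-Colbrie's observation \cite{FC}; see \cite{BK} for the one-phase problem.
\end{rem}

We recall the standard universal gradient bound.

\begin{lemma}\label{lem:lip}
If $u$ is a classical solution in $B_5$ and $F\cap B_1\neq\emptyset$, then $|\n u|\leq C(n)$ in $\Om\cap B_2$. In particular, a global solution with $F\ne\emptyset$ satisfies $|\n u|\leq C(n)$ in $\Om$.
\end{lemma}

\begin{proof}
Let $x\in\Om\cap B_2$ and $d:=\dist(x,F)<3$. The ball $B_d(x)$ lies in $\Om$ and touches $F$ at a point $y$. By the Harnack inequality, $u\geq c\,u(x)$ in $B_{d/2}(x)$. Comparison with a radial harmonic function in $B_d(x)\setminus B_{d/2}(x)$ gives $1=|\n u(y)|\geq c\,u(x)/d$. Therefore $|\n u(x)|\leq n\,u(x)/d\leq C(n)$.
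\end{proof}

In Sections \ref{sec:harm} and \ref{sec:stable} we assume that $u$ is a classical solution in $D$ with
\begin{equation}\label{eq:L}
|\n u|\leq L\quad\text{in }\Om,
\end{equation}
and constants depend only on $n$ and $L$. By Proposition \ref{prop:sob}, every Lipschitz function $\phi$ with compact support in $M$ then satisfies
\begin{align}
\int_F|\phi|\,d\Hm&\leq L\|\n\phi\|_1,\label{eq:trace}\\
\|\phi\|_{2^*}&\leq C\|\n\phi\|_2.\label{eq:sob}
\end{align}

\begin{defn}
For an open set $U\subseteq D$, let $\cA(U)$ be the space of functions $h\in C^\infty(M\cap U)$ that are harmonic in $\Om\cap U$ and locally constant on $F\cap U$.
\end{defn}

\begin{rem}[Harmonic measures]\label{rem:hm}
Let $B\subseteq D$ be a ball and let $\G$ be a component of $F\cap B$. Denote by $h_\G(x)$ the harmonic measure of $\G$ in $\Om\cap B$ with pole $x$. We use the following standard properties \cite[Chapter 6]{AG}. The function $h_\G$ is nonnegative and harmonic, and $\sum_\G h_\G\leq1$. It lies below every nonnegative continuous superharmonic function on $\R^n$ that is at least $1$ on $\G$.

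Each point of $F\cap B$ is a regular boundary point, and $\one_\G$ is constant on the boundary near it. So $h_\G$ attains the boundary values $\one_\G$ continuously on $F\cap B$. By boundary regularity, $h_\G\in\cA(B)$.
\end{rem}

Finally, an \emph{annulus} is a set $A=\{r\leq|x-a|<R\}$ with $a\in\R^n$ and $0\leq r<R<\infty$. Its double is $2A:=\{r/2\leq|x-a|<2R\}$. The next statement is the Euclidean case of \cite[Theorem 1.1]{GNY}, which develops an idea of Korevaar \cite{Ko}.

\begin{theorem}[Grigor'yan--Netrusov--Yau]\label{thm:GNY}
There is $c(n)>0$ with the following property. For every finite, nonzero, nonatomic Radon measure $\mu$ on $\R^n$ and every integer $k\geq1$, there are annuli $A_1,\dots,A_k$ such that the doubles $2A_j$ are pairwise disjoint and $\mu(A_j)\geq c(n)\mu(\R^n)/k$ for all $j$.
\end{theorem}

\section{Harmonic functions on a stable positive phase}\label{sec:harm}

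For $h\in\cA(U)$, the function $|\n h|$ is a subsolution of the linearization of \eqref{FBP}. Stability therefore gives an inequality of Sternberg--Zumbrun type \cite{SZ}. We also need a version for a power of $|\n h|$, obtained in the manner of \cite{SSY}.

\begin{lemma}\label{lem:bochner}
Let $u$ be stable in $U$, let $h\in\cA(U)$, and put $f:=|\n h|$. For every Lipschitz function $\eta\geq0$ with compact support in $M\cap U$,
\begin{equation}\label{eq:SZ}
\|\eta\n f\|_2\leq\sqrt{n-1}\,\|f\n\eta\|_2 .
\end{equation}
Moreover, for $q=1$ and for $q=(n-2)/n$,
\begin{equation}\label{eq:RH}
\|\eta f^q\|_{2^*}\leq C\|f^q\n\eta\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is locally constant on $F$, there we have $\n h=h_\nu\nu$ and $0=\Delta h=h_{\nu\nu}-Hh_\nu$. Thus
\[
\tfrac12\Delta f^2=|D^2h|^2\quad\text{in }\Om\cap U,\qquad \tfrac12\de_\nu f^2=Hf^2\quad\text{on }F\cap U.
\]
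The function $f$ is locally Lipschitz. Multiplying by $\eta^2$ and integrating by parts, we get
\[
\int_FHf^2\eta^2\,d\Hm=\int\big(|D^2h|^2\eta^2+2\eta f\,\n f\cdot\n\eta\big)\,dx.
\]
The inequality $Q(f\eta)\geq0$ therefore reads
\[
\int\big(|D^2h|^2-|\n f|^2\big)\eta^2\,dx\leq\int f^2|\n\eta|^2\,dx.
\]
Because $D^2h$ is trace-free, the square of each of its eigenvalues is at most $\frac{n-1}{n}|D^2h|^2$. Hence $|D^2h|^2\geq\frac n{n-1}|\n f|^2$ almost everywhere, which proves \eqref{eq:SZ}.

For $t>0$, set $g:=(f^2+t)^{1/2}$ and $\zeta:=\eta g^{q-1}$. Since $f\leq g$, $|\n g|\leq|\n f|$ and $q\leq1$,
\begin{equation}\label{eq:zeta}
f|\n\zeta|\leq f^q|\n\eta|+(1-q)\,\zeta|\n f|.
\end{equation}
Applying \eqref{eq:SZ} with $\zeta$ in place of $\eta$ gives
\[
\Big(\frac1{\sqrt{n-1}}-(1-q)\Big)\|\zeta\n f\|_2\leq\|f^q\n\eta\|_2.
\]
The coefficient on the left is positive, because $1-q\leq2/n$ and $n^2-4(n-1)=(n-2)^2>0$. Together with \eqref{eq:zeta}, this yields $\|\n(f\zeta)\|_2\leq C\|f^q\n\eta\|_2$. Now apply \eqref{eq:sob} to $f\zeta$. As $t\downarrow0$ we have $f\zeta\uparrow\eta f^q$, and \eqref{eq:RH} follows.
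\end{proof}

The usual proof of the Caccioppoli inequality does not apply to $h\in\cA(U)$, since $h$ takes different values on different components of $F$. Stability lets us control the resulting boundary term.

\begin{lemma}\label{lem:cacc}
If $u$ is stable in $B_{2r}(x)\subseteq D$ and $h\in\cA(B_{2r}(x))$, then
\[
\int_{B_r(x)}|\n h|^2\leq\frac C{r^2}\int_{B_{2r}(x)}h^2 .
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. Choose $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$, $|\n\eta|\leq2$ and $\eta=1$ in $B_1$. Put
\[
f:=|\n h|,\qquad X:=\|\eta^2f\|_2,\qquad Y:=\|h\|_{L^2(\Om\cap B_2)}.
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
X^2=\int_F\eta^4h\,h_\nu\,d\Hm-4\int\eta^3h\,\n h\cdot\n\eta\,dx
\leq\|\eta h\|_{L^2(F)}\|\eta^3f\|_{L^2(F)}+8XY.
\end{equation}
By \eqref{eq:SZ}, $\|\n(\eta^3f)\|_2\leq C\|f\n(\eta^3)\|_2\leq CX$. Applying \eqref{eq:trace} to $(\eta^3f)^2$ and to $\eta^2h^2$, we find
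\[
\|\eta^3f\|^2_{L^2(F)}\leq CX^2,\qquad\|\eta h\|_{L^2(F)}^2\leq C(XY+Y^2).
\]
Then \eqref{eq:parts} gives $X^2\leq CX(XY+Y^2)^{1/2}$. Since $X$ is finite, $X\leq CY$.
\end{proof}

\section{Free boundary components of stable solutions}\label{sec:stable}

We first show that, in a stable ball, separating a piece of the free boundary from the rest costs a definite amount of energy.

\begin{prop}\label{prop:eps}
There is $\e_0=\e_0(n,L)>0$ with the following property. Let $u$ be stable in $B_1\subseteq D$, and let $\G$ be a union of components of $F\cap B_1$. Suppose that $\phi\in H^1(\Om\cap B_1)$ satisfies $0\leq\phi\leq1$, has trace $\one_\G$ on $F\cap B_1$, and that
\[
\int_{B_1}\big(|\n\phi|^2+\phi^2\big)\,dx\leq\e_0 .
\]
Then $\G\cap B_{1/2}=\emptyset$.
\end{prop}

\begin{proof}
Let $r_k:=\frac12+2^{-k-1}$ and $\Om_k:=\Om\cap B_{r_k}$. Starting from $\phi_0:=\phi$, we define functions $\phi_k\in H^1(\Om_k)$ with values in $[0,1]$ and trace $\one_\G$ on $F\cap B_{r_k}$. Given $\phi_k$, let $h_k$ minimize the Dirichlet integral in $\phi_k+H_0^1(\Om_k)$. Then $0\leq h_k\leq1$. By boundary regularity, $h_k\in\cA(B_{r_k})$ and $h_k=\one_\G$ on $F\cap B_{r_k}$. We set
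\[
\phi_{k+1}:=(2h_k-1)^+\quad\text{in }\Om_{k+1},
\]
which again has the required properties.

Write $E_k:=\|\phi_k\|^2_{H^1(\Om_k)}$. The minimality of $h_k$ and the Poincar\'e inequality for $h_k-\phi_k\in H^1_0(\Om_k)\subseteq H_0^1(B_1)$ give
\begin{equation}\label{eq:hk}
\|h_k\|^2_{H^1(\Om_k)}\leq CE_k .
\end{equation}
Take a cutoff $\eta\in C_c^\infty(B_{r_k})$ with $0\le \eta\le 1$, $\eta=1$ in $B_{r_{k+1}}$ and $|\n\eta|\leq C2^k$. By \eqref{eq:sob}, and by \eqref{eq:RH} with $q=1$,
\[
\|\eta h_k\|_{2^*}^2+\|\eta\n h_k\|_{2^*}^2\leq C4^kE_k .
\]
By \eqref{eq:hk}, the set $G_k:=\Om_{k+1}\cap\{h_k>1/2\}$ has measure at most $CE_k$. H\"older's inequality now yields
\[
E_{k+1}\leq4\int_{G_k}\big(h_k^2+|\n h_k|^2\big)\,dx\leq C4^k|G_k|^{2/n}E_k\leq C_0\,4^kE_k^{1+2/n}.
\]
Choose $\e_0$ so that $C_0\e_0^{2/n}\leq2^{-n}$. By induction, $E_k\leq2^{-nk}\e_0$ for all $k$.

For any fixed $\xi\in C_c^\infty(B_{1/2})$, inequalities \eqref{eq:trace} and \eqref{eq:hk} show that
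\[
\int_\G\xi^2\,d\Hm=\int_F(\xi h_k)^2\,d\Hm\leq C(\xi)E_k\to0 .
\]
Since $\G$ is relatively open in the hypersurface $F$, it does not meet $B_{1/2}$.
\end{proof}

\begin{prop}\label{prop:ball}
If $u$ is stable in $B_r(x)\subseteq D$, then at most $N_0=N_0(n,L)$ components of $F\cap B_r(x)$ meet $B_{r/4}(x)$.
\end{prop}

\begin{proof}
We may take $B_r(x)=B_1$. Let $\G$ be a component of $F\cap B_1$ that meets $B_{1/4}$, and let $h_\G$ be as in Remark \ref{rem:hm}. By Proposition \ref{prop:eps} in $B_{1/2}$ and by Lemma \ref{lem:cacc},
\[
c\leq\int_{B_{1/2}}\big(|\n h_\G|^2+h_\G^2\big)\,dx\leq C\int_{B_1}h_\G^2\,dx\leq C\int_{B_1}h_\G\,dx .
\]
Sum over all such $\G$ and use $\sum_\G h_\G\leq1$.
\end{proof}

Next we show that a bounded component forces instability at the scale where it ends. Stability is not assumed near the origin, and the component may pass through that region.

\begin{prop}\label{prop:bounded}
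There is $K=K(n,L)\geq8$ with the following property. If $B_K\subseteq D$ and a component $\G$ of $F$ satisfies $\sup_\G|x|=1$, then $u$ is not stable in $B_K\setminus\overline{B_{1/K}}$.
\end{prop}

\begin{proof}
Let $K\geq8$ and suppose that $u$ is stable in $B_K\setminus\overline{B_{1/K}}$. The constants below do not depend on $K$. Let $h\in\cA(B_K)$ be the harmonic measure of $\G$ in $\Om\cap B_K$, and put $f:=|\n h|$. Since $\G\subseteq\overline{B_1}$, Remark \ref{rem:hm} gives
\begin{equation}\label{eq:decay}
0\leq h\leq\min\{1,|x|^{2-n}\}.
\end{equation}

For $\rho\in\{2/K,\,K/4\}$, let $S_\rho:=\{\rho\leq|x|\leq2\rho\}$. We can cover $S_\rho$ by $C(n)$ balls of radius $\rho/4$ centered in $S_\rho$, and $u$ is stable in the concentric balls of radius $\rho/2$. For both values of $\rho$, Lemma \ref{lem:cacc} and \eqref{eq:decay} give
\begin{equation}\label{eq:collar}
\int_{S_\rho}\big(f^2+\rho^{-2}h^2\big)\,dx\leq C\min\{\rho^{n-2},\rho^{2-n}\}\leq CK^{2-n}.
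\end{equation}
Let $\eta$ be a radial Lipschitz cutoff with values in $[0,1]$ which equals $1$ on $T:=\{4/K\leq|x|\leq K/4\}$, vanishes outside $T\cup S_{2/K}\cup S_{K/4}$, and satisfies $|\n\eta|\leq1/\rho$ on $S_\rho$. We use \eqref{eq:RH} with $q=(n-2)/n$. For this exponent, $2^*q=2$ and $n(1-q)=2$. By H\"older's inequality,
\[
\Big(\int_Tf^2\,dx\Big)^q\leq C\sum_\rho\rho^{-2}\int_{S_\rho}f^{2q}\,dx\leq C\sum_\rho\Big(\int_{S_\rho}f^2\,dx\Big)^q .
\]
Thus $\int_Tf^2\leq CK^{2-n}$. Combining this with \eqref{eq:collar} and \eqref{eq:sob}, we obtain
\[
\|\n(\eta h)\|_2^2+\|\eta h\|_{2^*}^2\leq CK^{2-n}.
\]

Pick $x_0\in\G$ with $|x_0|>3/4$. The ball $B:=B_{1/4}(x_0)$ lies in $T$, so $u$ is stable in $B$ and $\int_B(|\n h|^2+h^2)\leq CK^{2-n}$. The set $\G\cap B$ is a union of components of $F\cap B$. If $K$ is large in terms of $n$ and $L$, Proposition \ref{prop:eps} gives $x_0\notin\G$, a contradiction.
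\end{proof}

Together, the last two propositions give a bound on annuli that does not depend on the ratio of the radii.

\begin{prop}\label{prop:annulus}
Let $A=\{r\leq|x-a|<R\}$ be an annulus with $B_{2R}(a)\subseteq D$. If $u$ is stable in the interior of $2A$, then at most $N_1=N_1(n,L)$ components of $F$ meet $A$.
\end{prop}

\begin{proof}
Take $a=0$, let $K$ be as in Proposition \ref{prop:bounded}, and set
\[
\Sigma:=\{x\in\overline A:\ |x|\leq Kr\ \text{ or }\ |x|\geq R/K\}.
\]
The set $\Sigma\setminus\{0\}$ is a union of at most two closed shells, each with ratio of radii at most $K$. It can therefore be covered by $C(n,K)$ balls $B_{|x|/8}(x)$ with $x\in\Sigma\setminus\{0\}$. The balls $B_{|x|/2}(x)$ lie in the interior of $2A$. By Proposition \ref{prop:ball}, at most $N_1:=C(n,K)N_0+1$ components of $F$ meet $\Sigma$. The extra $1$ accounts for the origin when $r=0$.

Suppose that a component $\G$ meets $A$ but not $\Sigma$. By connectedness, $\G\subseteq\{Kr<|x|<R/K\}$. Put $s:=\sup_\G|x|$. Then $B_{Ks}\subseteq D$, and $\{s/K<|x|<Ks\}$ is an open subset of $A$, so $u$ is stable there. After scaling by $s$, this contradicts Proposition \ref{prop:bounded}.
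\end{proof}

\section{The index bounds the number of components}\label{sec:main}

We now drop the assumption of stability.

\begin{prop}\label{prop:count}
Let $u$ be a classical solution in $B_2$ that satisfies \eqref{eq:L}. Then at most $C(n,L)(1+\ind(u,B_2))$ components of $F$ meet $B_1$.
\end{prop}

\begin{proof}
We may assume that $I:=\ind(u,B_2)$ is finite. Let $\G_1,\dots,\G_N$ be distinct components that meet $B_1$. Let $\mu_i$ be the normalized surface measure of a small piece of $\G_i\cap B_1$, and put $\mu:=\sum_i\mu_i$. This measure is nonatomic and has mass $N$. For every Borel set $E$, the number $\mu(E)$ is at most the number of components of $F$ that meet $E$.

Apply Theorem \ref{thm:GNY} with $k:=I+11^n+1$. We obtain annuli $A_j=\{r_j\leq|x-a_j|<R_j\}$ with disjoint doubles and $\mu(A_j)\geq cN/k$. In particular, each $A_j$ contains a point $x_j\in B_1$.

We claim that at most $11^n$ of the annuli have $R_j\geq1/4$. For such an annulus, choose $y_j$ with $|y_j-x_j|\leq1/4$ and $|y_j-a_j|=\max\{|x_j-a_j|,1/4\}$. Then $B_{1/8}(y_j)\subseteq2A_j\cap B_{11/8}$. These balls are disjoint, and comparing volumes proves the claim.

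Hence at least $I+1$ of the annuli have $R_j<1/4$, and for these $B_{2R_j}(a_j)\subseteq B_{1+3R_j}\subset B_2$. By \eqref{eq:add}, $u$ is stable in the interior of $2A_j$ for at least one of them. Proposition \ref{prop:annulus} then gives
\[
cN/k\leq\mu(A_j)\leq N_1,
\]
so that $N\leq C(1+I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Cover $B_1$ by $C(n)$ balls $B_{1/5}(x)$ with $x\in B_1$. If one of them meets $F$, then Lemma \ref{lem:lip}, applied in $B_1(x)\subseteq B_2$, gives $|\n u|\leq C(n)$ in $\Om\cap B_{2/5}(x)$. By Proposition \ref{prop:count} in $B_{2/5}(x)$, at most $C(n)(1+\ind(u,B_2))$ components of $F$ meet $B_{1/5}(x)$. Summing over the cover completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We may assume $F\neq\emptyset$, so that \eqref{eq:L} holds with $L=C(n)$. By Theorem \ref{thm:local} and scaling, at most $C(1+\ind(u))$ components of $F$ meet $B_R$, for every $R$. Letting $R\to\infty$ proves the first claim.

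Let $E$ be compact, and let $\G_1,\dots,\G_m$ be distinct unbounded components of $F\setminus E$. Choose $\rho$ so large that $E\subset B_\rho$, that $u$ is stable outside $\overline{B_\rho}$ (Remark \ref{rem:add}), and that each $\G_i$ meets $\de B_{2\rho}$. Cover $\de B_{2\rho}$ by $C(n)$ balls $B_{\rho/4}(x)$ with $|x|=2\rho$. Each ball $B_\rho(x)$ is disjoint from $\overline{B_\rho}$. So $u$ is stable in it, and a component of $F\cap B_\rho(x)$ meets at most one $\G_i$. Proposition \ref{prop:ball} gives $m\leq C(n)N_0$.

The last claim follows from Proposition \ref{prop:bounded} by scaling.
\end{proof}

Since singularities occur when $n\geq7$, we record that the proof tolerates a small singular set.

\begin{theorem}\label{thm:sing}
Let $S\subset B_2$ be relatively closed, with $\dist(\cdot,S)^{-4}\in L^1_{\rm loc}(B_2)$. Let $u$ be a classical solution in $D=B_2\setminus S$ that satisfies \eqref{eq:L}. Then at most $C(n,L)(1+\ind(u,D))$ components of $F(u)\subset D$ meet $B_1$.
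\end{theorem}

\begin{proof}
Write $d:=\dist(\cdot,S)$. Let $U\subseteq B_2$ be open, let $u$ be stable in $U\setminus S$, and let $h\in\cA(U\setminus S)$ satisfy $|h|\leq1$. Put $f:=|\n h|$ and fix a compact set $E\subset U$. For $x\in E\setminus S$ with $d(x)$ small, Lemma \ref{lem:cacc} in $B_{d(x)/2}(x)$ gives
\[
\int_{B_{d(x)/4}(x)}f^2d^{-2}\leq C\,d(x)^{n-4}.
\]
The right-hand side is comparable to the integral of $d^{-4}$ over the whole ball $B_{d(x)/20}(x)$. By the Vitali covering lemma, $(1+f^2)d^{-2}$ is integrable on $E\cap\Om$. The cutoffs $\chi_t:=\min\{1,(d/t-1)^+\}$ satisfy $|\n\chi_t|\leq2d^{-1}\one_{\{d\leq2t\}}$, and therefore
\begin{equation}\label{eq:chi}
\int_E(1+f^2)|\n\chi_t|^2\,dx\to0\quad\text{as }t\to0 .
\end{equation}

Now let $\eta$ be a cutoff with compact support in $U$, not necessarily vanishing near $S$. Use $\eta\chi_t$ in place of $\eta$ in Lemma \ref{lem:bochner}, in the proof of Lemma \ref{lem:cacc}, and in the applications of \eqref{eq:trace} and \eqref{eq:sob} to $(\eta h)^2$ and $\eta h$. Every term containing $\n\chi_t$ tends to zero, by \eqref{eq:chi}, the Cauchy--Schwarz inequality and the bound $f^{2q}\leq1+f^2$. So all these estimates hold across $S$, with the same constants.

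The harmonic functions used in Section \ref{sec:stable} take values in $[0,1]$, and they enter only through these estimates and Remark \ref{rem:hm}. Hence the proofs in that section and the proof of Proposition \ref{prop:count} apply to balls contained in $B_2$, with ``stable in $U$'' read as ``stable in $U\setminus S$''.
\end{proof}

The singular set of a minimizer satisfies the hypothesis on $S$, because its $t$-neighborhood locally has volume $O(t^5)$ \cite{EE,JS}.

\section{Optimality of the linear bound}\label{sec:sharp}

We construct solutions whose zero phase consists of many small, nearly round balls. A harmonic polynomial is added to cancel the forces between them.

\begin{prop}\label{prop:sharp}
For every $n\geq3$ and $N\geq1$, there is a classical solution $u$ in $B_2$ whose free boundary has exactly $N$ components, all contained in $B_1$, and which satisfies $\ind(u,B_2)\leq C(n)N$.
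\end{prop}

\begin{proof}
\emph{Step 1: one ball in a weak external field.} Let $\kappa:=1/(n-2)$ and fix $\alpha\in(0,1)$. Let $\mathcal B$ be the Banach space of bounded harmonic functions of $y\in B_2$, with the supremum norm. Let $\mathcal X\subset C^{2,\alpha}(\mathbb S^{n-1})$ consist of the functions that are $L^2$-orthogonal to the linear ones. For small $\rho\in\mathcal X$, put
\[
Z_\rho:=\{t\theta:\ \theta\in\mathbb S^{n-1},\ 0\leq t\leq1+\rho(\theta)\}.
\]
For $\psi\in\mathcal B$, let $w[\rho,\psi]$ be the harmonic function outside $Z_\rho$ that vanishes at infinity and equals $-\kappa-\psi$ on $\de Z_\rho$. With $\mathbf n$ the outer normal of $Z_\rho$, define
\[
\mathcal N(\rho,\psi)(\theta):=\de_{\mathbf n}\big(\psi+w[\rho,\psi]\big)\big((1+\rho(\theta))\theta\big)-1 .
\]
Pull the problem back to the exterior of $B_1$ by a diffeomorphism that depends affinely on $\rho$ and is the identity outside $B_{3/2}$. Schauder theory then shows that $\mathcal N$ is a $C^1$ map into $C^{1,\alpha}(\mathbb S^{n-1})$ near $(0,0)$. It also shows that $w[\rho,\psi]|_{\de B_2}$ is a $C^1$ map into $C(\de B_2)$.

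We have $w[0,0]=-\kappa|y|^{2-n}$, so $\mathcal N(0,0)=0$. If $\rho$ is a spherical harmonic of degree $l$, the first variation of $w$ is $-\rho(\theta)|y|^{2-n-l}$. That of $\mathcal N$ is thus $(n-2+l)\rho-(n-1)\rho=(l-1)\rho$. If $\psi=b\cdot y$ with $b\in\R^n$, the variation of $\psi+w$ is $(1-|y|^{-n})\,b\cdot y$. The derivative of $(\rho,b)\mapsto\mathcal N(\rho,b\cdot y)$ at the origin is therefore
\[
(\rho,b)\mapsto(\Lambda-1)\rho+n\,b\cdot\theta,
\]
where $\Lambda$ is the Dirichlet-to-Neumann operator of $B_1$. The operator $\Lambda-1:C^{2,\alpha}\to C^{1,\alpha}$ is Fredholm, and its kernel and cokernel are the linear functions. So this derivative is an isomorphism from $\mathcal X\times\R^n$ onto $C^{1,\alpha}(\mathbb S^{n-1})$.

By the implicit function theorem, there are $\sigma>0$ and Lipschitz maps $\rho(\psi)$, $b(\psi)$ on $\{\|\psi\|\leq\sigma\}$, vanishing at $\psi=0$, which give the unique small solution of
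\[
\mathcal N\big(\rho(\psi),\psi+b(\psi)\cdot y\big)=0 .
\]
If $\psi$ is a small constant $t$, the ball of radius $1+(n-2)t$ is a solution with $b=0$. Hence
\begin{equation}\label{eq:const}
b(\psi)=0\quad\text{for small constant }\psi .
\end{equation}
Put $W(\psi):=w[\rho(\psi),\psi+b(\psi)\cdot y]$. By the maximum principle and interior estimates, for $|y|\geq4$,
\begin{equation}\label{eq:W}
|W(\psi)|+|y||\n W(\psi)|\leq C|y|^{2-n},\qquad|W(\psi)-W(\psi')|\leq C\|\psi-\psi'\|\,|y|^{2-n}.
\end{equation}

\emph{Step 2: $N$ balls.} Fix distinct points $p_1,\dots,p_N\in B_1$. For $\mathbf b=(b_1,\dots,b_N)\in(\R^n)^N$, choose a harmonic polynomial $P_{\mathbf b}$, depending linearly on $\mathbf b$, with $P_{\mathbf b}(p_i)=0$ and $\n P_{\mathbf b}(p_i)=b_i$. This is possible because the conditions are independent. Indeed, if a combination of the distributions $\delta_{p_i}$ and $\de_k\delta_{p_i}$ annihilates all harmonic polynomials, its Newtonian potential vanishes near infinity. The potential then vanishes away from the $p_i$, so the combination is zero.

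Let $\e>0$ be small. For $\Psi=(\psi_1,\dots,\psi_N)$ with $\|\psi_i\|\leq\sigma$, put $b_i:=b(\psi_i)$ and define $T_i(\Psi)\in\mathcal B$ by
\[
T_i(\Psi)(y):=\sum_{j\neq i}W(\psi_j)\Big(y+\frac{p_i-p_j}\e\Big)+\frac{P_{\mathbf b}(p_i+\e y)}\e-b_i\cdot y .
\]
By \eqref{eq:W} and Taylor's formula, both the size and the Lipschitz constant of $T=(T_1,\dots,T_N)$ are $O(\e)$. The implied constants here may depend on the points $p_i$. So $T$ has a fixed point $\Psi=O(\e)$, and $\mathbf b=O(\e)$. The fixed point equation then shows that
\[
\|\psi_i-\psi_i(0)\|=O(\e^{n-1})+O(\e|\mathbf b|)=O(\e^2).
\]
By \eqref{eq:const}, it follows that $\mathbf b=O(\e^2)$.

Outside the sets $Z_i:=p_i+\e Z_{\rho(\psi_i)}$, define the harmonic function
\[
v(x):=\kappa+\frac{P_{\mathbf b}(x)}\e+\sum_{j=1}^NW(\psi_j)\Big(\frac{x-p_j}\e\Big).
\]
Then $v(p_i+\e y)=\kappa+\psi_i(y)+b_i\cdot y+W(\psi_i)(y)$. Hence $v=0$ and $\e\,\de_{\mathbf n}v=1$ on $\de Z_i$. Also $v\to\kappa$ uniformly on $\de B_2$ as $\e\to0$. For small $\e$, the maximum principle gives $v>0$ in $B_2\setminus\bigcup_iZ_i$. Set $u:=\e v$ there, and $u:=0$ on the sets $Z_i$. Then $u$ solves \eqref{FBP}, and its $C^{2,\alpha}$ free boundary is smooth by \cite{KN}.

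\emph{Step 3: the index.} The trace map $H^1(B_2\setminus\overline{B_1})\to L^2(\de B_1)$ is compact. Together with the Poincar\'e inequality, this gives a subspace of finite codimension $m=m(n)$ on which
\[
2n\int_{\de B_1}\phi^2\,d\Hm\leq\|\n\phi\|^2_{L^2(B_2\setminus B_1)}.
\]
As $\e\to0$, we have $\rho(\psi_i)\to0$ in $C^2$. So for small $\e$, $H\leq n/\e$ on $\de Z_i$, and the rescaled shell $B_{2\e}(p_i)\setminus Z_i$ is the image of $B_2\setminus\overline{B_1}$ under a diffeomorphism $C^1$-close to the identity. Imposing $m$ linear conditions on $\phi$ therefore ensures that
\[
\int_{\de Z_i}H\phi^2\,d\Hm\leq\int_{B_{2\e}(p_i)\setminus Z_i}|\n\phi|^2\,dx .
\]
The shells are disjoint, so $Q\geq0$ on a subspace of codimension at most $mN$. Hence $\ind(u,B_2)\leq mN$.
\end{proof}

\appendix

\section{Trace and Sobolev inequalities}

The trace inequality and its proof are those of \cite[Proposition A.1]{BK}.

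\begin{prop}\label{prop:sob}
Let $u$ be a classical solution that satisfies \eqref{eq:L}. Then \eqref{eq:trace} and \eqref{eq:sob} hold for every Lipschitz function $\phi$ with compact support in $M$, with $C=C(n,L)$.
\end{prop}

\begin{proof}
Let $\psi\geq0$ be Lipschitz with compact support in $M$. Since $u$ is harmonic in $\Om$ and $u_\nu=-1$ on $F$,
\[
\int_F\psi\,d\Hm=-\int\n\psi\cdot\n u\,dx\leq L\|\n\psi\|_1 .
\]
Taking $\psi=|\phi|$ gives \eqref{eq:trace}.

The extension of $\psi$ by zero belongs to $BV(\R^n)$. Its total variation is $\|\n\psi\|_1+\int_F\psi\,d\Hm$, which is at most $(1+L)\|\n\psi\|_1$. The Sobolev inequality in $BV(\R^n)$ gives
\[
\|\psi\|_{n/(n-1)}\leq C(n)(1+L)\|\n\psi\|_1 .
\]
Take $\psi=|\phi|^{2(n-1)/(n-2)}$. By the Cauchy--Schwarz inequality,
\[
\|\phi\|_{2^*}^{2(n-1)/(n-2)}\leq C\|\phi\|_{2^*}^{n/(n-2)}\|\n\phi\|_2,
\]
which is \eqref{eq:sob}.
\end{proof}

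\begin{thebibliography}{LWWY26}

\bibitem[AC81]{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem[AG01]{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[BSS76]{BSS} G.~R. Baker, P.~G. Saffman and J.~S. Sheffield, \emph{Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech. 74 (1976).

\bibitem[BK23]{BK} J. Basulto and N. Kamburov, \emph{One-phase free boundary solutions of finite Morse index}, arXiv preprint, 2023.

\bibitem[CJK04]{CJK} L.~A. Caffarelli, D. Jerison and C.~E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem[CSZ97]{CSZ} H.-D. Cao, Y. Shen and S. Zhu, \emph{The structure of stable minimal hypersurfaces in $\R^{n+1}$}, Math. Res. Lett. 4 (1997).

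\bibitem[CFFS25]{CFFS} H. Chan, X. Fern\'andez-Real, A. Figalli and J. Serra, \emph{Global stable solutions to the free boundary Allen--Cahn and Bernoulli problems in 3D are one-dimensional}, arXiv preprint, 2025.

\bibitem[DJ09]{DJ} D. De Silva and D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

\bibitem[DJS22]{DJS} D. De Silva, D. Jerison and H. Shahgholian, \emph{Inhomogeneous global minimizers to the one-phase free boundary problem}, Comm. Partial Differential Equations 47 (2022).

\bibitem[EE19]{EE} N. Edelen and M. Engelstein, \emph{Quantitative stratification for some free-boundary problems}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[FR26]{FR} X. Fern\'andez-Real, \emph{Overview and recent progress on the classical Bernoulli free boundary problem}, arXiv:2611.26636.

\bibitem[FFS]{FFS} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric}, preprint.

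\bibitem[FC85]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985).

\bibitem[GNY04]{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX, International Press, 2004.

\bibitem[JS15]{JS} D. Jerison and O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem[KN77]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).

\bibitem[Kor93]{Ko} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).

\bibitem[Li17]{Li} C. Li, \emph{Index and topology of minimal hypersurfaces in $\R^n$}, Calc. Var. Partial Differential Equations 56 (2017).

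\bibitem[LW02]{LW} P. Li and J. Wang, \emph{Minimal hypersurfaces with finite index}, Math. Res. Lett. 9 (2002).

\bibitem[LWW21]{LWW} Y. Liu, K. Wang and J. Wei, \emph{On smooth solutions to one phase free boundary problem in $\R^n$}, Int. Math. Res. Not. IMRN (2021).

\bibitem[LWWY26]{LWWY} Y. Liu, K. Wang, J. Wei and W. Yang, \emph{The one-phase problem: nondegeneracy and uniqueness of two-ended solutions}, arXiv:2612.09595.

\bibitem[Ope26]{OAI} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, github.com/openai/math, 2026.

\bibitem[SSY75]{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975).

\bibitem[SY76]{SY} R. Schoen and S.-T. Yau, \emph{Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature}, Comment. Math. Helv. 51 (1976).

\bibitem[Son23]{So} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. 172 (2023).

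\bibitem[SZ98]{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998).

\bibitem[Tra14]{Tr} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014).

\end{thebibliography}

\end{document}
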